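\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{url,hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{definition}[teor]{Definition}
\newtheorem*{remark*}{Remark}

\def\R{\mathbb{R}}
\def\vol{\mathrm{vol}}
\def\proj{\mathrm{proj}}
\newcommand{\dlat}{\mathrm{d}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the linear Pr\'ekopa-Leindler inequality]
{A short proof of the linear refinement of the Pr\'ekopa-Leindler inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
If the projections of two non-negative functions onto some hyperplane have the same integral, then the geometric mean in the Pr\'ekopa-Leindler inequality can be replaced by the arithmetic mean. Colesanti, Saor\'in G\'omez and Yepes Nicol\'as proved this by means of two successive symmetrizations. We give a proof with no symmetrization or rearrangement: we add a multiple of the projection to one marginal, subtract a multiple of the projection from the other, and apply the Pr\'ekopa-Leindler inequality once, in the hyperplane. The auxiliary measurability hypotheses of the original theorem are no longer needed, and the same argument covers the Borell-Brascamp-Lieb inequality.
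\end{abstract}

\maketitle

\section{Introduction}

The inequality of Pr\'ekopa \cite{Prekopa} and Leindler \cite{Leindler} turns a pointwise bound by a geometric mean into the same bound for integrals. Throughout the paper $\lambda\in(0,1)$ is fixed, measurable means Lebesgue measurable, and $0\cdot\infty=0$.

\begin{theorem}[Pr\'ekopa-Leindler inequality]\label{t:PL}
Let $f,g,h:\R^n\longrightarrow[0,\infty]$ be measurable functions such that
\begin{equation}\label{e:PLcond}
h\bigl((1-\lambda)x+\lambda y\bigr)\geq f(x)^{1-\lambda}g(y)^{\lambda}
\quad\text{for all } x,y\in\R^n.
\end{equation}
Then
\[
\int_{\R^n}h\,\dlat x\geq
\left(\int_{\R^n}f\,\dlat x\right)^{1-\lambda}\left(\int_{\R^n}g\,\dlat x\right)^{\lambda}.
\]
\end{theorem}

The least function $h$ satisfying \eqref{e:PLcond} is the \emph{Asplund sum} $(1-\lambda)f\star\lambda g$. All statements below apply to it whenever it is measurable.

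For characteristic functions, Theorem \ref{t:PL} is the Brunn-Minkowski inequality in its multiplicative form; see the survey \cite{G}. Bonnesen found that this geometric inequality becomes linear under a condition on projections. We write $K|H$ for the orthogonal projection of $K$ onto $H$.

\begin{theorem}[{\cite[Section 50]{BF}}]\label{t:Bonnesen}
If $K,L\subset\R^n$ are convex bodies and $\vol_{n-1}(K|H)=\vol_{n-1}(L|H)$ for some hyperplane $H$, then
\[
\vol\bigl((1-\lambda)K+\lambda L\bigr)\geq(1-\lambda)\vol(K)+\lambda\vol(L).
\]
\end{theorem}

Ohmann \cite{Oh} extended this to compact sets. The equality case is treated in \cite{FGSS,BS}, and an analogue for entropy appears in \cite{FGR}. The analogue for functions is due to Colesanti, Saor\'in G\'omez and Yepes Nicol\'as \cite{CSY}; see \cite{HCYN} for projections onto smaller subspaces. It rests on the following notion.

\begin{definition}
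Let $H\subset\R^n$ be a hyperplane through the origin, with unit normal $\nu$. The \emph{projection} of $f:\R^n\longrightarrow[0,\infty]$ onto $H$ is the function
\[
\proj_H(f)(x)=\sup_{t\in\R}f(x+t\nu),\qquad x\in H.
\]
\end{definition}

The first result of \cite{CSY} (Theorems 1.3 and 4.1 there, in the numbering of the arXiv version) concerns equal projections. It needs less than \eqref{e:PLcond}.

\begin{teor}\label{t:common}
Let $f,g,h:\R^n\longrightarrow[0,\infty]$ be measurable functions with $h((1-\lambda)x+\lambda y)\geq\min\{f(x),g(y)\}$ for all $x,y\in\R^n$. If $\proj_H(f)=\proj_H(g)$ for some hyperplane $H$, then
\begin{equation}\label{e:linear}
\int_{\R^n}h\,\dlat x\geq(1-\lambda)\int_{\R^n}f\,\dlat x+\lambda\int_{\R^n}g\,\dlat x.
\end{equation}
\end{teor}

This follows at once from the classical case $n=1$. The substantial result, \cite[Theorem 3.2]{CSY}, asks only that the projections have the same integral.

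\begin{teor}\label{t:main}
Let $f,g,h:\R^n\longrightarrow[0,\infty]$ be measurable functions satisfying \eqref{e:PLcond}. If, for some hyperplane $H$, the projections of $f$ and $g$ are measurable and
\[
\int_H\proj_H(f)\,\dlat x=\int_H\proj_H(g)\,\dlat x<\infty,
\]
then \eqref{e:linear} holds.
\end{teor}

The proof in \cite{CSY} reduces Theorem \ref{t:main} to Theorem \ref{t:common} by a Steiner symmetrization followed by one of Schwarz type. Each symmetrization has to be compared with the Asplund sum, the second by means of Theorem \ref{t:PL}. Two intermediate Asplund sums arise, and their measurability is assumed as an additional hypothesis. For convex bodies the corresponding route is the classical one: Steiner symmetrization turns the projections into maximal sections (see \cite[Section 4]{BS}).

The purpose of this note is to prove Theorem \ref{t:main} directly, and without the additional hypothesis. The idea is that an arithmetic mean $(1-\lambda)a+\lambda b$ does not change when $\lambda\delta$ is added to $a$ and $(1-\lambda)\delta$ is subtracted from $b$. The textbook proof of Theorem \ref{t:PL} passes, along lines orthogonal to $H$, through such an arithmetic mean, which it then bounds by the geometric mean. We perform the shift just before this last step. Since the projections have the same integral, a single value of $\delta$ raises the smaller of $\int f$ and $\int g$ to the right-hand side of \eqref{e:linear}, and lowers the larger no further than that. The geometric mean then gives the desired bound.

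The shift was suggested by the equality case of Theorem \ref{t:Bonnesen}, in which one body is, up to translation, the other stretched in the direction $\nu$ \cite{FGSS,BS}. We know of no earlier proof along these lines. All the other ingredients are standard.

The argument also works for the $p$th means $M_p$ of the Borell-Brascamp-Lieb inequality, whose definition is recalled in Section \ref{s:BBL}. It gives the following form of \cite[Theorem 4.3]{CSY}, again without auxiliary measurability hypotheses.

\begin{teor}\label{t:mainBBL}
Let $-1/n\leq p\leq\infty$, and let $f,g,h:\R^n\longrightarrow[0,\infty]$ be measurable functions such that
\[
h\bigl((1-\lambda)x+\lambda y\bigr)\geq M_p\bigl(f(x),g(y)\bigr)
\quad\text{for all } x,y\in\R^n.
\]
If the projections of $f$ and $g$ onto some hyperplane are measurable and have the same integral, finite or not, then \eqref{e:linear} holds.
\end{teor}

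Section \ref{s:background} fixes the notation and recalls a one-dimensional lemma. Theorems \ref{t:common} and \ref{t:main} are proved in Section \ref{s:main}, and Theorem \ref{t:mainBBL} in Section \ref{s:BBL}.

\section{Background and an auxiliary result}\label{s:background}

We identify $\R^n$ with $H\times\R$. For $x\in H$ we write $f_x=f(x,\cdot)$, so that $\proj_H(f)(x)=\sup f_x$. If $f\geq0$ is measurable, Tonelli's theorem says that $f_x$ is measurable for almost every $x$, and that the \emph{marginal} $x\mapsto\int_\R f_x$ is measurable and has the same integral as $f$. When $n=1$, the space $H=\{0\}$ carries the unit point mass.

We may and do assume that $h$ is a Borel function, so that \emph{every} $h_z$ is measurable. Indeed, $h$ agrees with a Borel function outside a Borel null set, and setting $h=\infty$ on that set affects neither the hypotheses nor the integral.

Theorem \ref{t:PL} is often stated only for real-valued integrable functions. The form given above follows by replacing each of the three functions $\phi$ with $\min\{\phi,j\}\chi_{\{|x|\leq j\}}$ and letting $j\to\infty$. The same applies to Theorem \ref{t:BBL} below.

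The next lemma goes back to Henstock and Macbeath \cite{HM}; see also \cite[Theorem 3.1]{BL} and \cite{DU}. We include its usual proof.

\begin{lemma}\label{l:line}
Let $u,v,w:\R\longrightarrow[0,\infty]$ be measurable functions with $\sup u=\sup v$ and $w((1-\lambda)s+\lambda t)\geq\min\{u(s),v(t)\}$ for all $s,t\in\R$. Then
\[
\int_\R w\geq(1-\lambda)\int_\R u+\lambda\int_\R v.
\]
\end{lemma}

\begin{proof}
Let $0<r<\sup u$, and take nonempty compact sets $A\subset\{u>r\}$ and $B\subset\{v>r\}$. The set $\{w>r\}$ contains $(1-\lambda)A+\lambda\min B$ and $(1-\lambda)\max A+\lambda B$, which have only one point in common. Taking the supremum over $A$ and $B$ we get
\[
\vol_1(\{w>r\})\geq(1-\lambda)\vol_1(\{u>r\})+\lambda\vol_1(\{v>r\}).
\]
Now integrate over $r\in(0,\sup u)$.
\end{proof}

\section{Proof of the main results}\label{s:main}

For equal projections the argument is that of \cite{CSY}.

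\begin{proof}[Proof of Theorem \ref{t:common}]
For almost every $x\in H$, Lemma \ref{l:line} applies to $f_x,g_x,h_x$. Integrate the resulting inequality over $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The case $n=1$ is Lemma \ref{l:line}, so let $n\geq2$. Put $F=\proj_H(f)$, $G=\proj_H(g)$ and $P=\int_HF=\int_HG$. If $P=0$, then $f$ and $g$ vanish almost everywhere, so we assume $P>0$.

Let $X$ be the set of all $x\in H$ such that $0<F(x)<\infty$ and $f_x$ is measurable, and define $Y$ in the same way from $g$. For $x\in X$ and $y\in Y$ set
\[
a(x)=\frac{1}{F(x)}\int_\R f_x,\qquad b(y)=\frac{1}{G(y)}\int_\R g_y.
\]
Since $F=0$ almost everywhere outside $X$, we have $\int_XF=P$ and $\int_XaF=\int_{\R^n}f$, and likewise for $g$.

Let $x\in X$, $y\in Y$ and $z=(1-\lambda)x+\lambda y$. By \eqref{e:PLcond}, Lemma \ref{l:line} applies to $u=f_x/F(x)$, $v=g_y/G(y)$ and $w=h_z/(F(x)^{1-\lambda}G(y)^\lambda)$. It gives
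\begin{equation}\label{e:fibre}
\int_\R h_z\geq F(x)^{1-\lambda}G(y)^{\lambda}\bigl((1-\lambda)a(x)+\lambda b(y)\bigr).
\end{equation}

We now shift $a$ and $b$. Take finite numbers $0\leq\alpha\leq\int_{\R^n}f$ and $0\leq\beta\leq\int_{\R^n}g$, and let $\gamma=(1-\lambda)\alpha+\lambda\beta$. It suffices to prove $\int_{\R^n}h\geq\gamma$. Put
\[
\tilde a=a+\frac{\gamma-\alpha}{P},\qquad \tilde b=b+\frac{\gamma-\beta}{P},
\]
so that
\begin{equation}\label{e:shift}
(1-\lambda)\tilde a(x)+\lambda\tilde b(y)=(1-\lambda)a(x)+\lambda b(y).
\end{equation}
Define $\varphi=\max\{\tilde a,0\}\,F$ on $X$ and $\psi=\max\{\tilde b,0\}\,G$ on $Y$, and extend both by zero to $H$. Then
\begin{equation}\label{e:mass}
\int_H\varphi\geq\int_X\tilde aF=\int_{\R^n}f+\gamma-\alpha\geq\gamma,
\qquad\text{and likewise}\quad\int_H\psi\geq\gamma.
\end{equation}

If $\varphi(x)\psi(y)>0$, then $\tilde a(x)$ and $\tilde b(y)$ are positive. Hence \eqref{e:fibre}, \eqref{e:shift} and the arithmetic-geometric mean inequality yield
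\[
\int_\R h_{(1-\lambda)x+\lambda y}\geq\varphi(x)^{1-\lambda}\psi(y)^{\lambda}.
\]
For all other $x,y\in H$ this inequality is trivial. Theorem \ref{t:PL} in $H$, together with \eqref{e:mass}, therefore gives
\[
\int_{\R^n}h=\int_H\left(\int_\R h_z\right)\dlat z
\geq\left(\int_H\varphi\right)^{1-\lambda}\left(\int_H\psi\right)^{\lambda}\geq\gamma.
\qedhere
\]
\end{proof}

\begin{remark*}
For convex bodies with interior points, $a$ and $b$ are chord lengths, and the shift can be carried out on the bodies themselves. In Theorem \ref{t:Bonnesen}, let $P$ be the common volume of the projections, suppose that $\delta=(\vol(L)-\vol(K))/P\geq0$, and put
\[
K'=K+[0,\lambda\delta\nu],\qquad L'=L\cap\bigl(L-(1-\lambda)\delta\nu\bigr).
\]
Both bodies have volume at least $(1-\lambda)\vol(K)+\lambda\vol(L)$. Since $L'+[0,(1-\lambda)\delta\nu]\subset L$, we have $(1-\lambda)K'+\lambda L'\subset(1-\lambda)K+\lambda L$. Thus Theorem \ref{t:Bonnesen} follows from the Brunn-Minkowski inequality for $K'$ and $L'$. Here $L'$ is an inner parallel body of $L$ relative to a segment, a familiar tool in convexity \cite{Sch}.
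\end{remark*}

\section{Extension to the Borell-Brascamp-Lieb inequality}\label{s:BBL}

For $s,t\in(0,\infty)$ and real $p\neq0$, let
\[
M_p(s,t)=\bigl((1-\lambda)s^p+\lambda t^p\bigr)^{1/p}.
\]
The cases $p=0,\pm\infty$ are the limits $s^{1-\lambda}t^\lambda$, $\max\{s,t\}$ and $\min\{s,t\}$. We set $M_p(s,t)=0$ if $st=0$, and treat infinite arguments by passing to the limit. The mean $M_p(s,t)$ is positively homogeneous in $(s,t)$ and non-decreasing in each of $s$, $t$ and $p$.

In place of Theorem \ref{t:PL} we use the endpoint case of the inequality of Borell \cite{Borell} and Brascamp and Lieb \cite{BL}; see also \cite[Section 10]{G}.

\begin{theorem}[Borell-Brascamp-Lieb inequality]\label{t:BBL}
Let $m\geq1$ and let $\varphi,\psi,\eta:\R^m\longrightarrow[0,\infty]$ be measurable functions such that $\eta((1-\lambda)x+\lambda y)\geq M_{-1/m}(\varphi(x),\psi(y))$ for all $x,y\in\R^m$. Then
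\[
\int_{\R^m}\eta\geq\min\left\{\int_{\R^m}\varphi,\int_{\R^m}\psi\right\}.
\]
\end{theorem}

In place of the arithmetic-geometric mean inequality we use, for $n\geq2$ and $s,t,c,d\in(0,\infty)$,
\begin{equation}\label{e:holder}
M_{-1/n}(s,t)\,\bigl((1-\lambda)c+\lambda d\bigr)\geq M_{-1/(n-1)}(cs,dt).
\end{equation}
This is H\"older's inequality, with exponents $n$ and $n/(n-1)$ and weights $1-\lambda$ and $\lambda$, applied to $s^{-1/n}=c^{1/n}(cs)^{-1/n}$ and $t^{-1/n}=d^{1/n}(dt)^{-1/n}$.

\begin{proof}[Proof of Theorem \ref{t:mainBBL}]
By monotonicity we may take $p=-1/n$, and by Lemma \ref{l:line} we may take $n\geq2$. We keep the notation of the proof of Theorem \ref{t:main}. The case $P=0$ is again trivial.

Suppose that $0<P<\infty$. Relations \eqref{e:shift} and \eqref{e:mass} do not involve $h$, so they still hold. For $x\in X$, $y\in Y$ and $z=(1-\lambda)x+\lambda y$, monotonicity and homogeneity give
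\[
h_z\bigl((1-\lambda)s+\lambda t\bigr)\geq
M_{-1/n}\bigl(F(x),G(y)\bigr)\min\left\{\frac{f_x(s)}{F(x)},\frac{g_y(t)}{G(y)}\right\}.
\]
If $\varphi(x)\psi(y)>0$, then Lemma \ref{l:line}, \eqref{e:shift} and \eqref{e:holder} yield
\begin{align*}
\int_\R h_z&\geq M_{-1/n}\bigl(F(x),G(y)\bigr)\bigl((1-\lambda)\tilde a(x)+\lambda\tilde b(y)\bigr)\\
&\geq M_{-1/(n-1)}\bigl(\varphi(x),\psi(y)\bigr).
\end{align*}
(The last step is obvious if $\tilde a(x)$ or $\tilde b(y)$ is infinite.) For all other $x,y\in H$ the final mean is zero. Theorem \ref{t:BBL} in $H$ and \eqref{e:mass} now give $\int_{\R^n}h\geq\gamma$, as required.

Suppose finally that $P=\infty$. The function
\[
r\mapsto\int_{\{x\in H:\,|x|\leq r\}}\min\{F,r\}\,\dlat x,\qquad r\geq0,
\]
is finite, continuous and non-decreasing, vanishes at $0$, and tends to $\infty$. It therefore takes the values $j=1,2,\dots$ at points $r_j$ increasing to $\infty$. The functions $f^{(j)}(x,t)=\min\{f(x,t),r_j\}\chi_{\{|x|\leq r_j\}}$ increase to $f$, and the projection of $f^{(j)}$ has integral $j$. Construct $g^{(j)}$ in the same way, apply the finite case to $f^{(j)},g^{(j)},h$, and let $j\to\infty$.
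\end{proof}

\begin{remark*}
If $f$ and $g$ are $p$-concave, then so are their projections and the least admissible $h$. All these functions then have convex superlevel sets and are measurable. Theorem \ref{t:mainBBL} thus contains the statements for log-concave and $p$-concave functions in \cite[Theorems 1.5 and 1.6]{CSY}, and no decay at infinity is required.
\end{remark*}

\end{document}
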